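# Identifying bubble-like subgraphs in linear time via elementary graph searches

Claude

*Autonomous unpublished manuscript*

## Abstract

Snarls, ultrabubbles and superbubbles are the subgraphs commonly used to locate genetic variation in a pangenome graph. Sena et al. (2026) proved that all snarls of a bidirected graph have a linear-size representation computable in linear time, and that all ultrabubbles can be listed in linear time. Their proof uses SPQR trees. A later proof for ultrabubbles calls a linear-time superbubble algorithm as a black box.

We give a short, self-contained proof of both theorems. For snarls, we show that three integers, computed bottom-up in one depth-first search tree, determine all the relevant cuts. For ultrabubbles, a second depth-first search from a suitable root marks some edges, and a snarl is an ultrabubble exactly when it contains no marked edge. The linear bound for superbubbles follows. The algorithms are deterministic, and we assume only textbook facts about graph search and radix sort.

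## 1 Introduction

### 1.1 Background and motivation

A pangenome graph stores many genomes at once. Since DNA can be read along either strand, the graph is *bidirected*: each vertex has two sides, and edges attach to sides. A site where the genomes differ appears as a region that meets the rest of the graph only at two vertices.

Paten et al. (2018) formalized such regions as *snarls*. An *ultrabubble* is a snarl with no dead ends and no closed walks. It is the bidirected counterpart of the *superbubble* of Onodera et al. (2013). Regions can be nested, so an algorithm reports only the two ends of each. Even so, there can be quadratically many snarls, and a linear-time algorithm has to represent them implicitly.

### 1.2 Existing bubble-finding algorithms

Superbubbles can be listed in linear time (Gärtner et al., 2018; Gärtner and Stadler, 2019). Paten et al. (2018) described snarls through the cactus graph, computed a nested subfamily of them in linear time, and found ultrabubbles in quadratic time.

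Sena et al. (2026) obtained linear time for all snarls and all ultrabubbles. They build the block-cut tree and the SPQR tree of each block, and treat each type of SPQR node separately. For ultrabubbles they add a three-phase algorithm on the tree, an ear construction for bidirected graphs, and the feedback algorithm of Garey and Tarjan (1978).

Three other works give linear bounds for ultrabubbles.

- Harviainen et al. (2026) orient the graph by a search and then call a superbubble algorithm. They require a tip or a cutvertex.
- Schmidt et al. (2026) handle all graphs, by proving that ultrabubbles correspond to weak superbubbles of the double covering graph. This is the simplest earlier route we know. The algorithmic work in it is done by the linear-time superbubble algorithm that it calls.
- Zisis and Sætrom (2026) take a list of snarls in a rooted, directed version of the graph, and test each in constant time by counting obstructions in subtrees.

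### 1.3 Contributions

We prove the snarl and ultrabubble theorems of Sena et al. for all bidirected graphs, in seven short lemmas. We use no algorithm for triconnectivity, cactus graphs, cycle equivalence, feedback arcs or superbubbles. Instead, the superbubble theorem comes out as a consequence. The results of Sena et al. on bidirected feedback edges are not needed, and we do not reprove them.

Several ingredients are known, although we prove every one that we use.

- Lemma 1 is the bracket-set criterion of Johnson et al. (1994). Li et al. (2024) and Mwaniki et al. (2024) applied it to other kinds of bubbles.
- Lemmas 3 and 4 are, in different language, the chain pairs and bridge pairs of Paten et al. (2018).
- That ultrabubbles can be oriented (Lemma 5), and that a search can orient them, is in Harviainen et al. (2026).
- Starting a search outside every bubble, at a root found on a cycle, is an idea of Gärtner and Stadler (2019).
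- The final test by subtree counts is as in Zisis and Sætrom (2026).

The simplification comes from three steps, which to our knowledge are new in this form.

1. Lemma 2 identifies a bracket set exactly by its size, sum and minimum. This replaces the linked lists of Johnson et al. and the random labels of Pritchard and Thurimella (2011). Sizes and low points are standard tools for such cuts; see Georgiadis and Kosinas (2020).
2. Lemma 6 finds a root outside all ultrabubbles by one backward scan of one cycle. The sets it computes are the intervals of Allen and Cocke (1976) in the reversed graph, grown as in Kahn (1962).
3. Lemma 7 uses a single search to test orientation and acyclicity in all snarls at once.

### 1.4 Organization of the paper

Section 2 fixes notation and Section 3 states the results. Sections 4, 5 and 6 treat snarls, ultrabubbles and superbubbles, in that order.

## 2 Preliminaries

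### 2.1 Bidirected and biedged graphs

Let $G=(V,E)$ be a bidirected graph with $n$ vertices and $m$ edges. Each vertex $v$ has two *sides* (or vertex-sides), $v+$ and $v-$. For a side $x$, we write $\hat x$ for the other side of the same vertex. An edge is an unordered pair of sides, and loops are allowed. A vertex is a *tip* if one of its sides lies in no edge. A directed graph is the special case in which each arc $pq$ is the edge $\{p+,q-\}$.

The *biedged graph* $B$ is the undirected multigraph whose nodes are the $2n$ sides. Its *outer* edges are the edges of $G$. It also has an *inner* edge $\{v+,v-\}$ for each vertex $v$, and we denote this edge by $v$ as well. A *path* is an ordinary path of $B$. The bubbles defined below are connected, so we treat each component separately and assume that $B$ is connected.

For a set $X$ of sides, $B[X]$ is the induced subgraph, and $\delta(X)$ is the set of edges of $B$ with exactly one end in $X$. Note that $\delta(X\triangle Y)=\delta(X)\triangle\delta(Y)$, where $\triangle$ is symmetric difference. We call $X$ *connected* if $B[X]$ is connected. A vertex is *interior* to $X$ if both its sides lie in $X$.

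A *walk* is a sequence of sides $x_1,y_1,\dots,x_k,y_k$, with $k\ge1$, such that $\{x_i,y_i\}\in E$ and $x_{i+1}=\hat y_i$. Thus it alternates between outer and inner edges, and its reversal is also a walk. It is *closed* if $x_1$ and $y_k$ belong to the same vertex. The set $X$ is *acyclic* if no closed walk lies in $X$. Sena et al. forbid only *cycloids*, the closed walks that repeat no other vertex. The two conditions agree, because a shortest closed subwalk of a closed walk is a cycloid.

### 2.2 Depth-first search trees

We use the following standard facts about depth-first search, or DFS (Tarjan, 1972). In an undirected graph, every non-tree edge other than a loop is a *back edge*: it joins a node, its *lower end*, to a proper ancestor, its *upper end*. In an acyclic digraph, the head of every arc finishes before its tail.

The descendants of a node form an interval in preorder, so ancestor tests take constant time. Sums and minima over all subtrees take one bottom-up pass. We work on a RAM with words of $\Theta(\log(n+m))$ bits.

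## 3 Overview of our results and techniques

### 3.1 Snarls

The two ends of a snarl determine a cut of $B$ made of two inner edges. We choose a DFS tree that contains all inner edges. Two of them then form a cut exactly when the same back edges pass over both. Sorting by three integers groups the inner edges accordingly, and the snarls can be read off from the groups.

**Theorem 1.** *Given a bidirected graph $G$, one can compute in time $O(n+m)$ sets of sides $T_1,\dots,T_k$ and pairs of sides $S_1,\dots,S_\ell$ such that:*

1. *two distinct sides form a snarl if and only if they lie in a common $T_i$ or form some $S_j$;*
2. *all these sets are pairwise disjoint, so $\sum_i|T_i|+\sum_j|S_j|\le 2n$.*

This is Theorem 2 of Sena et al., with an explicit size bound.

### 3.2 Ultrabubbles

An ultrabubble can be oriented as an acyclic digraph from either end. A search that follows walks finds this orientation, together with a topological order, provided it does not start inside the ultrabubble. We therefore find a root that is inside no ultrabubble, run one search, and mark the edges at which the orientation or the order fails.

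**Theorem 2.** *The ultrabubbles of a bidirected graph can be listed in time $O(n+m)$.*

### 3.3 Superbubbles

In a directed graph, superbubbles differ from ultrabubbles only in forbidding an arc from the exit to the entrance.

**Theorem 3.** *The superbubbles of a directed graph can be listed in time $O(n+m)$.*

## 4 Snarls

### 4.1 Setup

**Definition 1 (Snarl; Paten et al., 2018).** Let $a$ and $b$ be sides of distinct vertices $u$ and $v$.

- The pair $\{a,b\}$ is *separable* if deleting the inner edges $u$ and $v$ from $B$ leaves a component $X$ that contains $a$ and $b$ but neither $\hat a$ nor $\hat b$. Equivalently, $X$ is connected, $a,b\in X$, and $\delta(X)=\{u,v\}$. We call $X$ the *component* of the pair.
- A *witness* for a separable pair is a vertex interior to $X$, with sides $z$ and $\hat z$, such that $\{a,z\}$ and $\{\hat z,b\}$ are separable.
- A *snarl* is a separable pair that has no witness.

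Sena et al. phrase this definition by splitting $u$ and $v$. Their split graph is $B-u-v$ with the remaining inner edges contracted, so the definitions agree. Note that every side of $X$ other than $a$ and $b$ belongs to an interior vertex, and that no outer edge leaves $X$.

Fix a side $r$, which is arbitrary in this section. Let $F$ be the tree of a DFS of $B$ from $r$ that, at each side, tries the inner edge first. When the first side of a vertex $v$ is discovered, the other side immediately becomes its child. Hence every inner edge is a tree edge.

Write $v^\uparrow$ for the parent side of $v$ and $v^\downarrow$ for the child side. Let $L_v$ be the set of descendants of $v^\downarrow$, including itself. Let $C(v)$ be the set of back edges whose lower end is in $L_v$ and whose upper end is not. Then

$$\delta(L_v)=\{v\}\cup C(v).$$

We group the vertices into *classes*, putting $u$ and $v$ together when $C(u)=C(v)$.

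### 4.2 Cuts of two inner edges

**Lemma 1 (Cuts and classes).** *Distinct vertices $u,v$ satisfy $\{u,v\}=\delta(X)$ for some $X$ if and only if $C(u)=C(v)$. In that case $X$ is $L_u\triangle L_v$ or its complement.*

*Proof.* Since $F$ is a spanning tree, the tree edges in $\delta(X)$ determine $X$ up to complement. So $L_u\triangle L_v$ and its complement are the only candidates, and

$$\delta(L_u\triangle L_v)=\{u,v\}\cup\bigl(C(u)\triangle C(v)\bigr).\qquad\square$$

In particular, the two vertices of a separable pair lie in one class, and so does any witness for the pair.

Number the back edges $1,2,\dots$ in the preorder of their upper ends, breaking ties arbitrarily, and identify each with its number. The upper end of an edge of $C(v)$ is a proper ancestor of $v^\downarrow$. Therefore:

$$\text{every edge of } C(v) \text{ is smaller than every back edge with both ends in } L_v. \tag{1}$$

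**Lemma 2 (Three integers suffice).** *A nonempty set $C(v)$ is determined, among all the sets $C(u)$, by its size, its sum and its minimum. The classes can be computed in time $O(n+m)$, each listed in preorder.*

*Proof.* Suppose that $C(u)$ and $C(v)$ have the same size, sum and minimum. The lower end of the minimum edge lies in both $L_u$ and $L_v$. So these two sets are nested, say $L_v\subseteq L_u$.

An edge of $C(v)\setminus C(u)$ has its lower end in $L_u$, and hence both its ends. By (1), it is larger than every edge of $C(u)\setminus C(v)$. But these two differences have the same size and the same sum. So both are empty.

To compute the sizes and sums, let back edge $i$ contribute $(1,i)$ at its lower end and $(-1,-i)$ at its upper end. Edges with both ends in $L_v$ cancel, so the total over $L_v$ is the size and the sum of $C(v)$. If the size is positive, then by (1) the minimum of $C(v)$ is the smallest back edge with lower end in $L_v$. One bottom-up pass thus gives all the triples.

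The vertices of size zero form one class. List the others in preorder and sort them stably by their triples. The entries are at most $m^2$, so radix sort takes time $O(n+m)$. $\square$

### 4.3 Properties of snarls

**Lemma 3 (Rings).** *Let $v_1,\dots,v_k$, with $k\ge2$, be a class with $C(v_1)\ne\emptyset$, listed in preorder. The snarls with ends in this class are exactly the pairs $\{v_i^\downarrow,v_{i+1}^\uparrow\}$, with indices modulo $k$.*

*Proof.* Take an edge $e\in C(v_1)$. Its lower end lies in every $L_{v_i}$, so $L_{v_1}\supset\dots\supset L_{v_k}$. Put $X_i=L_{v_i}\setminus L_{v_{i+1}}$ for $i<k$, and let $X_k$ be the complement of $L_{v_1}\setminus L_{v_k}$.

These $k$ sets partition the sides. Each is connected: $X_i$ spans a subtree of $F$ for $i<k$, and $X_k$ consists of two subtrees joined by $e$. Moreover, $X_i$ contains $v_i^\downarrow$ and $v_{i+1}^\uparrow$, and $\delta(X_i)=\{v_i,v_{i+1}\}$ by Lemma 1. So $B$ is a ring of connected sets $X_1,\dots,X_k$, joined only by the edges $v_1,\dots,v_k$.

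Deleting two of these edges cuts the ring into two components. Hence the separable pairs of the class are the pairs $\{v_i^\downarrow,v_j^\uparrow\}$ with $i\ne j$, and such a pair has component $X_i\cup\dots\cup X_{j-1}$. If $j\ne i+1$, then $v_{i+1}$ is a witness. If $j=i+1$, then no vertex of the class is interior to the component, so there is no witness. $\square$

It remains to consider the class $K=\{v: C(v)=\emptyset\}$. Its members are bridges of $B$. Call the components of $B-K$ *pieces*. The two sides of a vertex of $K$ lie in different pieces.

**Lemma 4 (Bridges).** *Sides $a,b$ of distinct vertices of $K$ form a snarl if and only if they lie in the same piece.*

*Proof.* Deleting a bridge separates its two ends. So sides of two distinct bridges are separable exactly when some path joins them and avoids both bridges.

($\Rightarrow$) Take a path from $a$ to $b$ in the component of the snarl. Suppose it crosses an edge $w\in K$, from $z$ to $\hat z$. Its two parts then show that $\{a,z\}$ and $\{\hat z,b\}$ are separable, so $w$ is a witness. Hence the path stays in one piece.

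($\Leftarrow$) Some path from $a$ to $b$ avoids $K$, so the pair is separable. A witness $w$ would belong to $K$, and would give paths from $z$ to $a$ and from $b$ to $\hat z$ that avoid $w$. The three paths would connect $z$ to $\hat z$ in $B-w$, although $w$ is a bridge. $\square$

### 4.4 The snarl finding algorithm

**Algorithm 1 (Snarls).**

1. Build $F$ and compute the classes.
2. For each class $v_1,\dots,v_k$ other than $K$, with $k\ge2$, output the pairs $\{v_i^\downarrow,v_{i+1}^\uparrow\}$. These are the sets $S_j$.
3. For each piece, collect its sides that belong to vertices of $K$, and output this set if it has at least two elements. These are the sets $T_i$.

*Proof of Theorem 1.* By Lemma 1, each snarl has both its vertices in one class. Lemmas 3 and 4 then show that the output represents exactly the snarls. Each side is output at most once. Step 1 takes linear time by Lemma 2, step 2 is a scan, and step 3 is one search of $B-K$. $\square$

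## 5 Ultrabubbles

### 5.1 Setup

**Definition 2 (Ultrabubble; Paten et al., 2018).** A separable pair is *clean* if its component is acyclic and has no interior tip. An *ultrabubble* is a clean snarl.

We will classify sides as *in* or *out*. An edge of $B$ whose ends are classified differently is then directed by the following rule:

$$\text{outer edges go from out to in, and inner edges go from in to out.} \tag{2}$$

For a separable pair $\{a,b\}$ with component $X$, a *route* is a walk from $a$ to $b$ within $X$.

**Lemma 5 (Orientation).** *Let $\{a,b\}$ be clean, with component $X$.*

*(a) Every edge of $B[X]$ lies on a route.*

*(b) The set $X$ splits into out-sides and in-sides that alternate along every route, starting with the out-side $a$. Rule (2) turns $B[X]$ into an acyclic digraph whose directed paths from $a$ to $b$ are the routes.*

*(c) If an interior vertex $w$, with in-side $z$, lies on every route, then $\{a,z\}$ and $\{\hat z,b\}$ are separable, with components contained in $X$. In particular, each interior vertex of an ultrabubble is avoided by some route.*

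*Proof.* (a) No interior vertex is a tip. So every edge of $B[X]$ lies on a walk in $X$, and such a walk can be extended at any end other than $a$ or $b$. No walk in $X$ repeats a vertex, so the extension stops. The final walk is not closed, so one of its ends is $a$ and the other is $b$.

(b) On a route $x_1,y_1,\dots,x_k,y_k$, call the $x_i$ out-sides and the $y_i$ in-sides. By (a), every side of $X$ gets a type. The side $a$ occurs only first on a route, and $b$ only last.

Suppose another side $x$ gets both types. Then there are walks in $X$ from $a$ to $x$ and from $a$ to $\hat x$. The first, followed by the reversal of the second, is a closed walk, a contradiction. So the types are well defined.

By (a), rule (2) now directs every edge of $B[X]$. Directed paths and cycles alternate between outer and inner edges. Hence the directed paths from $a$ to $b$ are the routes, and a directed cycle would give a closed walk.

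(c) Let $P$ be the set of sides that precede the edge $w$ on some route, and $Q$ the set of those that follow it on some route. These sets are connected and cover $X$. They are disjoint, since the digraph is acyclic. By (a), every edge of $B[X]$ other than $w$ lies within $P$ or within $Q$. Thus $P$ is the component of $\{a,z\}$ and $Q$ is the component of $\{\hat z,b\}$. $\square$

Exchanging the names $a$ and $b$ reverses the routes and exchanges the two types.

### 5.2 Finding a safe root

Call a side *safe* if its vertex is interior to no ultrabubble. The sides of a tip are safe, so suppose that $G$ has no tip.

Let $D$ be the double covering graph: its nodes are the sides, and it has an arc $x\to y$ whenever $\{x,\hat y\}\in E$. It has at most $2m$ arcs, and every node has an outgoing arc. For a node $h$, define

$$A(h)=\{x : \text{every infinite directed walk of } D \text{ starting at } x \text{ contains } h\}.$$

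These sets have three immediate properties.

- **(A1)** If $x\in A(g)$ and $g\in A(h)$, then $x\in A(h)$.
- **(A2)** A directed walk that starts in $A(h)$ stays in $A(h)$ until it reaches $h$. Otherwise it could be continued forever while avoiding $h$.
- **(A3)** If $A(g)$ and $A(h)$ intersect, then $g\in A(h)$ or $h\in A(g)$. To see this, walk from a common node until the first of $g,h$ is reached, and apply (A2).

To compute $A(h)$, start with $\{h\}$ and add a node whenever all its outgoing arcs lead to nodes already added. Every added node belongs to $A(h)$, by induction. Every node never added has an arc to another such node, so it starts an infinite walk avoiding $h$.

We keep one counter per node, and afterwards reset the counters that were touched. The time is then proportional to $|A(h)|$ plus the number of arcs with head in $A(h)$.

**Algorithm 2 (Safe root).**

1. If $G$ has a tip, return one of its sides.
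2. Follow arcs of $D$ until a node repeats. This gives a simple cycle $Z=z_1\to\dots\to z_k\to z_1$.
3. For $i=k,k-1,\dots,1$: if $z_i$ lies in none of the sets computed so far, *select* $z_i$ and compute $A(z_i)$.
4. Return the last selected node.

**Lemma 6 (Safe root).** *Algorithm 2 returns a safe side in time $O(n+m)$.*

*Proof.* Assume that $G$ has no tip, and let $h_1,\dots,h_p$ be the selected nodes in order of selection. Their sets cover $Z$, and $h_j\notin A(h_i)$ whenever $i<j$.

**(Running time.)** Suppose that $A(h_i)$ meets $A(h_j)$, with $i<j$. By (A3), $h_i\in A(h_j)$. Since $h_j$ has the smaller index on $Z$, the part of $Z$ from $h_i$ to $h_j$ passes through $z_1$ and through every node still to be scanned after $h_j$. By (A2), all these nodes lie in $A(h_j)$, so $j=p$. Therefore $A(h_1),\dots,A(h_{p-1})$ are pairwise disjoint, and the total time is linear.

**(Safety.)** Suppose that $h=h_p$ is a side of a vertex interior to an ultrabubble $\{a,b\}$ with component $X$. Name $a$ and $b$ so that $h$ is an out-side, and put $t=\hat b$, which lies outside $X$.

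An arc of $D$ leaving an out-side of $X$ leads either to $t$ or to an out-side further along the acyclic digraph $B[X]$. Hence $h\in A(t)$. In particular $t$ lies on $Z$, since going around $Z$ forever is an infinite walk from $h$. So $t\in A(h_i)$ for some $i$. By (A1), $h\in A(h_i)$, which forces $i=p$. Thus $t\in A(h)$.

Now follow $Z$ from $t$ to the first out-side of $X$. This side is $a$, because every arc of $D$ entering another out-side of $X$ comes from an out-side of $X$. So we reach $a$ without meeting $h$. By Lemma 5(c), some route avoids the vertex of $h$, and its out-sides lead in $D$ from $a$ back to $t$. Repeating this round trip gives an infinite walk from $t$ that avoids $h$. This contradicts $t\in A(h)$. $\square$

### 5.3 The alternating search

From now on, the root $r$ of $F$ is safe. We give every side a label, *in* or *out*, and a finishing time.

**Algorithm 3 (Alternating search).** Scan the sides in the preorder of $F$, and call $\mathrm{Search}(x,\mathit{out})$ at each side $x$ that is still unlabelled. The procedure $\mathrm{Search}(x,\lambda)$ does the following.

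1. Give $x$ the label $\lambda$.
2. If $\lambda=\mathit{out}$, then for each outer edge $\{x,y\}$ in turn, call $\mathrm{Search}(y,\mathit{in})$ if $y$ is unlabelled.
3. If $\lambda=\mathit{in}$, call $\mathrm{Search}(\hat x,\mathit{out})$ if $\hat x$ is unlabelled.
4. Give $x$ the next finishing time $f(x)$.

An edge of $B$ is *bad* if one of the following holds:

- it is the inner edge of a tip;
- its ends have the same label;
- its ends have different labels and, when it is directed by rule (2), its tail finishes before its head.

**Lemma 7 (Ultrabubbles and bad edges).** *A snarl with component $X$ is an ultrabubble if and only if $B[X]$ has no bad edge.*

*Proof.* ($\Leftarrow$) There is no interior tip. Suppose that $X$ contains a closed walk, from $x$ to $y$. Labels alternate along it, so $x$ and $y$ have different labels, and therefore $y=\hat x$. After reversing the walk if necessary, $x$ is labelled *out*. The walk then follows the directions of rule (2), and so does the inner edge from $y$ to $x$, which lies in $B[X]$. Thus $f$ strictly decreases around a cycle, which is impossible.

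($\Rightarrow$) Let $x$ be the first side of $X$ to be labelled. If $x=r$, then $x$ is an end of the ultrabubble, because $r$ is safe. Otherwise $x$ already has a labelled neighbour in $B$, namely its caller or its parent in $F$. This neighbour is outside $X$, so again $x$ is an end, and the edge between them is inner.

In all cases $x$ is labelled by a top-level call or across an inner edge, so its label is *out*. Name the ends so that $x=a$, and take the types of Lemma 5.

During the call $\mathrm{Search}(a,\mathit{out})$, the recursion can leave $X$ only through the inner edge at $b$, since $a$ follows only outer edges. So whenever the recursion is outside $X$, both $a$ and $b$ are already labelled, and no call enters $X$ from outside. By induction, each side of $X$ labelled during this call receives its type as its label. It then scans, within $X$, exactly its out-neighbours in the acyclic digraph $B[X]$.

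Restricted to $X$, the call is therefore an ordinary DFS of this digraph from $a$. It reaches all of $X$ by Lemma 5(a), and the head of every arc finishes before its tail. There is also no interior tip. So no edge of $B[X]$ is bad. $\square$

The safe root is needed. In the directed graph with arcs $sp$, $pt$, $st$ and $ts$, the pair $\{s+,t-\}$ is an ultrabubble. A search started at $p+$ makes its inner edge $p$ bad.

### 5.4 The ultrabubble finding algorithm

**Algorithm 4 (Ultrabubbles).**

1. Find a safe side $r$ by Algorithm 2.
2. Run Algorithm 1 with root $r$. The *candidates* are the output sets that have exactly two elements.
3. Run Algorithm 3 and mark the bad edges.
4. Report each candidate whose component contains no bad edge.

*Proof of Theorem 2.*

**(Soundness.)** Every candidate is a snarl. So every reported pair is an ultrabubble, by Lemma 7.

**(Completeness.)** By Lemma 7, it suffices to show that every ultrabubble $\{a,b\}$ is a candidate. Otherwise $a$ and $b$ lie in a set $T_i$ with a third side $c$. The inner edge at $c$ is a bridge, and it lies in the component of $\{a,b\}$, because $a$, $b$ and $c$ are in one piece. For the same reason, this bridge does not separate $a$ from $b$. So no path from $a$ to $b$ uses it, contrary to Lemma 5(a).

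**(Running time.)** Steps 1 to 3 take linear time and leave at most $n$ candidates. For a set $Y$ of sides, let $\mu(Y)$ count the ends of bad edges that lie in $Y$, a loop contributing two. One bottom-up pass gives $\mu(L_v)$ for every vertex $v$.

Consider a candidate $\{a,b\}$ with vertices $u,v$ and component $X$. By Lemma 1, $X$ is whichever of $L_u\triangle L_v$ and its complement contains $a$. The sets $L_u$ and $L_v$ are nested or disjoint, so $\mu(X)$ is available in constant time. Finally, $\mu(X)$ is twice the number of bad edges of $B[X]$, plus the number of bad edges among $u$ and $v$. So each test in step 4 takes constant time. $\square$

## 6 Superbubbles

Let $G$ be directed.

**Definition 3 (Superbubble; Onodera et al., 2013; Gärtner et al., 2018).** A pair $(s,t)$ of distinct vertices is a *superbubbloid* if there is a vertex set $Y$ such that:

- $G[Y]$ is acyclic, with $s$ as its only source and $t$ as its only sink;
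- arcs enter $Y$ only at $s$, and leave $Y$ only from $t$.

It is a *superbubble* if, in addition, no $w\in Y\setminus\{s,t\}$ makes $(w,t)$ a superbubbloid.

*Proof of Theorem 3.* We first show that $(s,t)$ is a superbubbloid if and only if $\{s+,t-\}$ is clean and $ts$ is not an arc. Here $Y$ corresponds to the set $X$ of all sides of its vertices except $s-$ and $t+$. Note that the walks of $G$ are its directed walks and their reversals.

($\Rightarrow$) The arcs with tail in $Y\setminus\{t\}$ are exactly those with head in $Y\setminus\{s\}$, so $\delta(X)=\{s,t\}$. Every vertex of $Y$ lies on a directed path from $s$ to $t$ in $G[Y]$. Hence $X$ is connected and has no interior tip. Since $G[Y]$ is acyclic, $X$ is acyclic and $ts$ is not an arc.

($\Leftarrow$) No outer edge leaves $X$. So arcs enter $Y$ only at $s$ and leave it only from $t$, and the only possible arc of $G[Y]$ missing from $B[X]$ is $ts$, which is excluded. By Lemma 5(a) and (b), $G[Y]$ is acyclic, with only source $s$ and only sink $t$.

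For such a pair, we claim that both minimality conditions fail exactly when some interior vertex lies on every route.

Suppose $w$ is such a vertex. By Lemma 5(c), $w$ is a witness and $\{w+,t-\}$ is clean. Also $tw$ is not an arc, because $w-\in X$ and $t+\notin X$. So $(w,t)$ is a superbubbloid, and both conditions fail.

Conversely, suppose either condition fails at $w$. Then $\{w,t\}=\delta(X')$ for some set $X'$. A route through $w$ crosses this cut exactly once, so exactly one of $s+$ and $t-$ lies in $X'$. Every route must then cross the cut, and it can do so only at $w$.

Thus $(s,t)$ is a superbubble if and only if $\{s+,t-\}$ is an ultrabubble and $ts$ is not an arc. We list the ultrabubbles by Theorem 2 and test the last condition by scanning the arcs leaving $t$. Each side lies in at most one ultrabubble, so each vertex is scanned at most once. $\square$

## References

- F. E. Allen and J. Cocke (1976). A program data flow analysis procedure. *Communications of the ACM* 19(3).
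- M. R. Garey and R. E. Tarjan (1978). A linear-time algorithm for finding all feedback vertices. *Information Processing Letters* 7(6), 274–276.
- F. Gärtner, L. Müller and P. F. Stadler (2018). Superbubbles revisited. *Algorithms for Molecular Biology* 13, 16.
- F. Gärtner and P. F. Stadler (2019). Direct superbubble detection. *Algorithms* 12(4), 81.
- L. Georgiadis and E. Kosinas (2020). Linear-time algorithms for computing twinless strong articulation points and related problems. arXiv:2007.03933.
- J. Harviainen, F. Sena, C. Moumard, A. Politov, S. Schmidt and A. I. Tomescu (2026). Scalable computation of ultrabubbles in pangenomes by orienting bidirected graphs. bioRxiv 2026.03.28.714704.
- R. Johnson, D. Pearson and K. Pingali (1994). The program structure tree: computing control regions in linear time. *Proc. PLDI*.
- A. B. Kahn (1962). Topological sorting of large networks. *Communications of the ACM* 5(11).
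- H. Li, M. Marin and M. R. Farhat (2024). Exploring gene content with pangene graphs. *Bioinformatics* 40(7), btae456.
- N. Mwaniki, E. Garrison and N. Pisanti (2024). Popping bubbles in pangenome graphs. arXiv:2410.20932.
- T. Onodera, K. Sadakane and T. Shibuya (2013). Detecting superbubbles in assembly graphs. *Proc. WABI*, 338–348.
- B. Paten, J. M. Eizenga, Y. M. Rosen, A. M. Novak, E. Garrison and G. Hickey (2018). Superbubbles, ultrabubbles, and cacti. *Journal of Computational Biology* 25(7), 649–663.
- D. Pritchard and R. Thurimella (2011). Fast computation of small cuts via cycle space sampling. *ACM Transactions on Algorithms* 7(4).
- S. Schmidt, J. Harviainen, C. Moumard, A. Politov, F. Sena and A. I. Tomescu (2026). Computing ultrabubbles in linear time by reduction to weak superbubbles in the double covering graph. arXiv:2605.13074.
- F. Sena, A. Politov, C. Moumard, M. Cairo, R. Rizzi, M. Cáceres, S. Schmidt, J. Harviainen and A. I. Tomescu (2026). Identifying bubble-like subgraphs in linear-time via a unified SPQR-tree framework. arXiv:2604.08071.
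- R. E. Tarjan (1972). Depth-first search and linear graph algorithms. *SIAM Journal on Computing* 1(2), 146–160.
- A. E. Zisis and P. Sætrom (2026). A rooted tree framework for linear time ultrabubble detection. arXiv:2609.14852.
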